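# Inference for Homophily in Network Models with Degree Heterogeneity and Unknown Edge Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Inference on homophily in networks with degree heterogeneity usually assumes that the edges are independent or that their dependence has a known form. We study a model that leaves both the degree effects and the dependence unspecified. It contains the logistic and Poisson $\beta$-models with covariates, and every exponential random graph model obtained from them by adding a function of the unlabelled graph. We show that one logistic regression, computed from one sparse network on $n$ nodes, estimates the homophily parameter at the optimal rate $n^{-1/2}$. The studentized estimator satisfies a Berry–Esseen bound that is uniform over the nuisance component. No mixing condition or bias correction is needed. We also locate the limit of such inference. For two equal groups and common degree $\delta\log n$, the minimax rate is $n^{-1/2+2\gamma\delta/3+o(1)}$ when $\gamma\delta<3/4$, where $\gamma$ is the largest homophily allowed. Consistent estimation is impossible when $\gamma\delta>3/4$.

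## 1 Introduction

Three forces shape most social and economic networks. Some actors form more links than others, which is *degree heterogeneity*. Actors prefer partners who resemble them, which is *homophily*. Links also respond to other links, as when two people meet through a common friend. A basic task is to measure the second force in the presence of the other two.

For independent edges this task is well understood. Holland and Leinhardt (1981) and Chatterjee, Diaconis and Sly (2011) gave each node its own degree parameter. Graham (2017) added covariates and derived limit distributions for joint and conditional likelihood estimators of the homophily parameter. Yan (2018) placed binary and weighted networks in one framework and obtained the consistency and asymptotic representation of a moment estimator. Later work has treated sparser networks [e.g., Jochmans (2018); Yan, Li and Zhang (2026)].

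Yan (2018) closes with the problem of dependent edges. The theory there extends to dependence that preserves the marginal edge model and satisfies concentration conditions. Terms for triangles or stars generally change the marginal model, however. In particular, triadic closure amplifies homophily [Goodreau, Kitts and Morris (2009)], so an estimator that ignores it can be inconsistent.

The existing remedies model the dependence. Exponential random graph models can be degenerate and hard to fit [Chatterjee and Diaconis (2013); Mele (2017)], and their consistency theory uses specified statistics with controlled dependence [Schweinberger and Stewart (2020); Stewart and Schweinberger (2020)]. For a different class of equilibrium models, Gao, Li and Xu (2026) obtained identifying restrictions with degree effects, and Gao and Li (2026) obtained finite-sample inference from one network. There too, the analyst specifies the statistics through which links interact.

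We show that in a sparse network the dependence need not be modelled. There are three main results.

First, we estimate the homophily parameter at the rate $n^{-1/2}$ when the log-likelihood contains $n$ degree parameters and an arbitrary unknown function of the unlabelled graph. Apart from a bound on the homophily parameter, the regularity conditions can be checked on the observed network.

Second, we prove a normal approximation with an explicit standard error. It is uniform over the nuisance component, so it holds at phase transitions as well.

Third, we show that sparsity is essential for categorical attributes. For two equal groups and regular graphs we find the minimax exponent and the sharp threshold. For continuous attributes, the degrees may grow as a small power of $n$.

Our method compares the network with relabellings of itself, an idea that goes back to the permutation test of Mantel (1967). The closest earlier work is Butts (2007), who proposed exponential families on the relabellings of a graph and a pseudolikelihood for fitting them. Our estimator is a degree-matched, subsampled version of that construction. It is also related to Besag (1974) and to the pairwise conditioning of Liang and Qin (2000). Mukherjee (2016) proved root-$n$ consistency of pseudolikelihood for permutation models with a linear statistic. Our statistic is quadratic and is indexed by an arbitrary graph. Our variance estimator and use of Stein's method follow Comets and Janžura (1998). Deb (2025) extended their theorem to general random fields, assuming a lower bound on the random variance. Here that bound is proved.

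Section 2 gives the model and Section 3 the estimator. Section 4 states the main results, and Section 5 applies them in two settings. Section 6 discusses their scope. All proofs are in Section 7.

## 2 Model

Let $A=(a_{ij})$ be the adjacency matrix of an undirected network on nodes $1,\ldots,n$, with nonnegative integer entries and zero diagonal. Nodes $i$ and $j$ are *adjacent* if $a_{ij}>0$. Write $d_i=\sum_j a_{ij}$ and $d=(d_1,\ldots,d_n)$. Each pair has a nonrandom covariate $z_{ij}=z_{ji}\in\mathbb R^p$, with $p$ fixed. We assume that
$$
\mathbb P(A)=h(A)\exp\{\gamma^\top S(A)\},\qquad S(A)=\sum_{i<j}a_{ij}z_{ij}. \tag{1}
$$
Here $\gamma$ is the homophily parameter. The function $h\ge0$ is unknown, may depend on $n$ in any way, and absorbs the normalizing constant. For a permutation $\sigma$, let $A^\sigma$ be the network in which node $i$ is renamed $\sigma(i)$.

*Model assumption.* We have $h(A^\sigma)=h(A)$ whenever $A^\sigma$ and $A$ have the same degree vector $d$.

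**Example 1** (Independent edges). Taking $h(A)\propto\exp(\sum_i\beta_id_i)$ on binary networks gives the logistic model of Graham (2017). Taking $h(A)\propto\exp(\sum_i\beta_id_i)/\prod_{i<j}a_{ij}!$ gives the Poisson model. These are the two applications in Yan (2018).

**Example 2** (Dependent edges). Let $H$ be any function of the unlabelled network with values in $[-\infty,\infty)$, and let
$$
\mathbb P(A)\propto\exp\Big\{\gamma^\top S(A)+\sum_i\beta_id_i+H(A)\Big\}. \tag{2}
$$
The function $H$ may involve triangles, alternating $k$-stars and $k$-triangles, path lengths or hard constraints. For binary edges, the log-odds of an edge given all the others is $z_{ij}^\top\gamma+\beta_i+\beta_j$ plus the change in $H$. Thus $\gamma$ has its usual meaning.

**Example 3** (Ignoring the dependence). Let the nodes form two equal groups, and let $z_{ij}$ indicate a common group. In (2), take $\beta=0$ and let $H$ force the network to be a union of $n/3$ disjoint triangles. The group patterns of the triangles are then independent variables, conditioned on a balance event of probability of order $n^{-1/2}$. There are two unmixed patterns of weight $e^{3\gamma}$ and six mixed patterns of weight $e^\gamma$. The ratio of within-group to between-group edges therefore tends to $(1+e^{2\gamma})/2$. Consequently the independent-edge logistic estimator tends to $\gamma+\log\cosh\gamma$.

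## 3 Estimation

Using only $d$ and the covariates, choose disjoint sets of nodes, called *cells*, such that nodes in one cell have the same degree. The simplest choice has one cell for each frequent small degree. Nodes of large degree may be left outside all cells.

Exchanging two nodes $i,j$ of a cell leaves $h$ unchanged and lowers $S$ by
$$
\Delta_{ij}=\sum_{k\ne i,j}(a_{ik}-a_{jk})(z_{ik}-z_{jk}).
$$
So the odds of the observed network against the exchanged one are $\exp(\gamma^\top\Delta_{ij})$, whatever $h$ is.

Fix $r\ge1$. Sample each pair of nodes in a cell $\mathcal C$ independently with probability $\min(1/2,r/|\mathcal C|)$, and let $\mathcal P$ be the set of sampled pairs. With $\Lambda(t)=e^t/(1+e^t)$, define
$$
\widehat\gamma=\arg\max_{g\in\mathbb R^p}\sum_{\alpha\in\mathcal P}\log\Lambda(g^\top\Delta_\alpha).
$$
Write $\alpha\sim\alpha'$ if some node of $\alpha$ equals or is adjacent to some node of $\alpha'$. Put $\xi_\alpha(g)=\Delta_\alpha\Lambda(-g^\top\Delta_\alpha)$ and
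$$
U(g)=\sum_\alpha\xi_\alpha(g),\qquad
J(g)=\sum_\alpha\Lambda'(g^\top\Delta_\alpha)\Delta_\alpha\Delta_\alpha^\top,\qquad
V(g)=\sum_{\alpha}\sum_{\alpha'\sim\alpha}\xi_\alpha(g)\xi_{\alpha'}(g)^\top,
$$
where all sums run over $\mathcal P$. The estimated covariance matrix is
$$
\widehat\Sigma=J(\widehat\gamma)^{-1}V(\widehat\gamma)J(\widehat\gamma)^{-1}.
$$

Computing $\widehat\gamma$ amounts to a logistic regression with no intercept and all responses equal to one. It has $p$ columns and, on average, at most $rn/2$ rows. No degree parameter is estimated and no network is simulated.

## 4 Asymptotic properties

We use $\|\cdot\|$ for the Euclidean and operator norms, and $\succeq$ for the positive semidefinite order. We assume $n\ge3$ and $\|\gamma\|\le\bar\gamma$. An omitted argument of $\xi_\alpha$, $U$, $J$ or $V$ is the true value $\gamma$.

For distinct nodes, let
$$
\tau_{ijkl}=z_{ik}-z_{jk}-z_{il}+z_{jl}.
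$$
For two cells, possibly equal, let $\Omega(\mathcal C,\mathcal C')$ be the average of $\tau_{ijkl}\tau_{ijkl}^\top$ over distinct $i,j\in\mathcal C$ and $k,l\in\mathcal C'$. Let $e(\mathcal C,\mathcal C')$ be the number of adjacent pairs with one node in $\mathcal C$ and the other in $\mathcal C'$. Our conditions involve one number $L\ge2$, which may grow with $n$.

**Condition 1.** Every cell has at least $n/L$ nodes, and its common degree lies in $[1,L]$. If $i,j$ are in one cell and $k\ne i,j$, then $d_i\|z_{ik}-z_{jk}\|\le\log L$.

**Condition 2.** $\sum_{\{\mathcal C,\mathcal C'\}}e(\mathcal C,\mathcal C')\,\Omega(\mathcal C,\mathcal C')\succeq(n/L)I_p$.

Condition 1 is met by the choice of cells. Condition 2 asks for enough edges among the nodes in cells. It also excludes additive covariates $z_{ij}=u_i+u_j$, which are confounded with degree effects.

The *orbit* of $A$ is the set of networks obtained by permuting nodes within cells. The cells and both conditions are the same throughout an orbit. By the model assumption,
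$$
\mathbb P(A\mid\text{orbit})\propto\exp\{\gamma^\top S(A)\}. \tag{3}
$$
Let $\mathbb P_*$ be the law of $(A,\mathcal P)$ given any orbit on which Conditions 1 and 2 hold. In Sections 4.1 and 4.2, $C$ denotes a constant that depends only on $p$, $r$ and $\bar\gamma$. In particular, it does not depend on $h$.

### 4.1 Consistency

The first step is to show that no choice of $h$ can make the regressors degenerate.

**Lemma 1.** *With $\mathbb P_*$-probability at least $1-L^C/n$, we have $\sum_{\alpha\in\mathcal P}\Delta_\alpha\Delta_\alpha^\top\succeq nL^{-C}I_p$.*

**Theorem 1.** *For $0<t\le1$,*
$$
\mathbb P_*\big(\widehat\gamma\text{ exists, is unique, and }\|\widehat\gamma-\gamma\|\le t\big)\ge1-\frac{L^C}{nt^2}.
$$

### 4.2 Asymptotic representation

The matrix $V$ is not positive semidefinite by construction, and we do not assume that $V/n$ converges. Nevertheless, it is nondegenerate.

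**Lemma 2.** *With $\mathbb P_*$-probability at least $1-(L\log n)^Cn^{-1/2}$, we have $V\succeq nL^{-C}I_p$.*

For $v\ne0$, let $T_v=v^\top(\widehat\gamma-\gamma)/(v^\top\widehat\Sigma v)^{1/2}$, and set $T_v=0$ when this is undefined. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *With $\mathbb P_*$-probability at least $1-L^C/n$,*
$$
\|\widehat\gamma-\gamma-J^{-1}U\|\le L^C\|\widehat\gamma-\gamma\|^2. \tag{4}
$$
*Moreover, for every $v\ne0$,*
$$
\sup_x\big|\mathbb P_*(T_v\le x)-\Phi(x)\big|\le\frac{(L\log n)^C}{n^{1/4}}. \tag{5}
$$

**Remark 1.** If Conditions 1 and 2 hold with probability tending to one for a fixed $L$, then $\widehat\gamma$ is root-$n$ consistent and Wald intervals have the correct asymptotic coverage. The intervals remain valid when $L$ is a small power of $n$. The score $U$ has mean exactly zero, so no incidental parameter correction is needed.

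**Remark 2.** The proofs use only (3). The theorems therefore allow more general nuisance components if the cells are refined. For example, each node may have its own coefficient on the number of triangles containing it, provided that nodes in a cell also agree in this number.

### 4.3 Optimality and the role of sparsity

Let $p=1$ and fix $0<\gamma_0<\gamma_1$. Up to a logarithm, the effective sample size cannot exceed the number of nodes, however many edges there are.

**Proposition 1.** *For every orbit and every estimator $\widetilde\gamma$, the family (3) satisfies*
$$
\sup_{\gamma\in[\gamma_0,\gamma_1]}\mathbb E|\widetilde\gamma-\gamma|\ge c(n\log n)^{-1/2}.
$$
*If $|S|\le Kn$ on the orbit, the lower bound improves to $cn^{-1/2}$. The constant $c>0$ depends only on $\gamma_0$, $\gamma_1$ and $K$.*

For categorical attributes, additional edges can destroy information. Let $n$ be a multiple of four. Let half of the nodes have $x_i=0$ and half have $x_i=1$, and put $z_{ij}=1\{x_i=x_j\}$. Define
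$$
\mathcal R_n(D)=\inf_{\widetilde\gamma}\sup\mathbb E|\widetilde\gamma-\gamma|,
$$
where the supremum is over all models (1) with $\gamma\in[\gamma_0,\gamma_1]$ that are supported on simple $D$-regular graphs.

**Theorem 3.** *Suppose that $D/\log n\to\delta\in(0,\infty)$.*

*(a) If $\gamma_1\delta<3/4$, then $\mathcal R_n(D)=n^{-1/2+2\gamma_1\delta/3+o(1)}$.*

*(b) If $\gamma_1\delta>3/4$, then $\liminf\mathcal R_n(D)>0$.*

The rate in (a) is attained by a separate log odds ratio estimator, given in Section 7.7.

**Remark 3.** Identification can fail even when the edges are in fact independent. Let the within-group and between-group edge probabilities be $a\log n/n$ and $b\log n/n$, with $b>0$ and $\sqrt a-\sqrt b>\sqrt2$. With probability tending to one, the groups form a minimum bisection [Abbe, Bandeira and Hall (2016)], so $A$ maximizes $S$ in its isomorphism class. Now keep the law of the isomorphism class, and replace $\gamma$ by any $\gamma'>\gamma$ within each class. This gives a model of the form (2), and no maximizer loses probability. The total variation distance between the two models therefore tends to zero.

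## 5 Applications

We now derive Conditions 1 and 2 from simpler assumptions in two settings.

### 5.1 Exponential random graph models with degree parameters

For an integer $D$, take as cells those sets $\{i:d_i=k\}$, $1\le k\le D$, that have at least $n/D^3$ nodes.

**Corollary 1.** *Consider model (2) with any sequence of functions $H$. Suppose that, for a constant $K\ge1$:*

1. *$\|z_{ij}\|\le K$ and $|\beta_i-\beta_j|\le K$ for all $i,j$;*
2. *the average of $\tau_{ijkl}\tau_{ijkl}^\top$ over all distinct $i,j,k,l$ is $\succeq I_p/K$;*
3. *with probability tending to one, there are at least $n/K$ adjacent pairs and $\sum_id_i^{1+1/K}\le Kn$.*

*Then, for every sufficiently large fixed $D$, we have $\widehat\gamma-\gamma=O_p(n^{-1/2})$ and $T_v\to N(0,1)$ in distribution.*

The function $H$ enters only through the third assumption, which says that the network is sparse and not almost empty. It permits heavy-tailed degrees and any amount of clustering. By Proposition 1, the rate is optimal over this class.

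### 5.2 Continuous attributes

Let $x_1,\ldots,x_n$ be independent with a common bounded density on $[0,1]^q$, and let $z_{ij}=-\|x_i-x_j\|^2$. For an integer $D\ge2$, divide $[0,1]^q$ into cubes of side $1/D$. Group the nodes with degrees in $[1,D]$ by degree and cube. Take as cells the groups with at least $n/(2D^{q+3})$ nodes.

**Corollary 2.** *Given the attributes, let the network follow (1) with any $h$ satisfying the model assumption. Suppose that, with probability tending to one, at least $n/D$ adjacent pairs have both degrees at most $D$. There are constants $c,C>0$ such that, if $D\le n^c$, then $\widehat\gamma-\gamma=O_p(D^Cn^{-1/2})$ and $T_1\to N(0,1)$ in distribution.*

Here the degree parameters need not be bounded and may depend on the attributes in any way. The logarithmic barrier of Theorem 3 does not arise.

## 6 Summary and discussion

One sparse network permits valid root-$n$ inference on homophily without a model for the degree effects or the edge dependence. For two equal groups and regular graphs, uniformly consistent estimation breaks down at degree $3\log n/(4\gamma)$.

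The results have several limits. The covariates must enter through the exponential factor in (1), which excludes the probit model. The dependence must treat nodes of one cell symmetrically. Some restriction of this kind is unavoidable, since an unrestricted $h$ would absorb $\gamma$. We do not estimate $H$ or $\beta$, and we claim optimal rates rather than optimal variances. The exponents in Theorems 1 and 2 have not been optimized. Sharp thresholds for more than two groups, or for continuous attributes, remain open.

## 7 Appendix

### 7.1 Preliminaries

Fix an orbit and a network $G$ in it, and call the vertices of $G$ *positions*. A *labelling* $\pi$ is a permutation that preserves each cell and fixes all other nodes. It places node $\pi(u)$ at position $u$. Draw $\pi$ with probability proportional to $\exp\{\gamma^\top S(G^\pi)\}$. Every network in the orbit comes from equally many labellings, so $G^\pi$ has law (3).

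The sampling scheme is invariant under permutations within cells. We may therefore draw $\mathcal P$ as a set of pairs of positions, independently of $\pi$. The relation $\sim$ then does not depend on $\pi$.

Let $\pi^\alpha$ be $\pi$ with the two labels in $\alpha$ exchanged, so that $\Delta_\alpha=S(G^\pi)-S(G^{\pi^\alpha})$. We use three facts.

- **(F1)** By Condition 1, every $\Delta_\alpha$ and every $\tau_{ijkl}$ in Condition 2 has norm at most $2\log L\le L$. Exchanging two labels in a cell changes the probability of a labelling by a factor of at most $L^{2\bar\gamma}$.
- **(F2)** The exchange $\alpha$ leaves $\Delta_{\alpha'}$ unchanged unless $\alpha'\sim\alpha$.
- **(F3)** If $F(\pi^\alpha)=F(\pi)$ for all $\pi$, then $\mathbb E(\xi_\alpha F)=0$.

For (F3), put $t=\gamma^\top\Delta_\alpha(\pi)$. The mean of $\xi_\alpha$ given the set $\{\pi,\pi^\alpha\}$ is $\Lambda(t)\Delta_\alpha\Lambda(-t)-\Lambda(-t)\Delta_\alpha\Lambda(t)=0$.

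We also use two published results.

**Stein's bound** [Chen, Goldstein and Shao (2011), Lemma 2.4 and Theorem 3.3]. Let $\mathcal F$ consist of the functions $f$ with $|f|,|f'|\le2$ and with $f'$ 2-Lipschitz. If $|\mathbb E\{Wf(W)-f'(W)\}|\le\epsilon$ for all $f\in\mathcal F$, then $\sup_x|\mathbb P(W\le x)-\Phi(x)|\le2\sqrt\epsilon$.

**Expanders** [Cook, Goldstein and Johnson (2018)]. For large even $N$ and $D\le N^{2/3}$, there is a simple $D$-regular graph on $N$ vertices whose eigenvalues, other than the largest, have absolute value at most $C\sqrt D$. By the expander mixing lemma, the numbers of edges inside and leaving a set $X$ then satisfy
$$
e(X)\le\frac{D|X|^2}{2N}+C\sqrt D\,|X|,\qquad
e(X,X^c)\ge(D-C\sqrt D)\,|X|\Big(1-\frac{|X|}N\Big). \tag{6}
$$

Constants $C$ may change from line to line. In Sections 7.2–7.5 we may assume that $n$ exceeds any fixed power of $L$, since otherwise the claims are trivial.

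### 7.2 Proof of Lemma 1

Fix a unit vector $v$ and put $\epsilon=L^{-5}$. There are at most $L^2$ pairs of cells, and each has $e(\mathcal C,\mathcal C')\le Ln$ and $\|\Omega(\mathcal C,\mathcal C')\|\le L^2$. Condition 2 therefore gives cells with
$$
e(\mathcal C,\mathcal C')\ge\epsilon n,\qquad v^\top\Omega(\mathcal C,\mathcal C')v\ge\epsilon .
$$
At least $\epsilon n/L$ positions $u\in\mathcal C$ have a neighbour in $\mathcal C'$. For each of them fix such a neighbour $w(u)$.

*Step 1: separated sampled pairs.* Call $(u,u',w(u))$ a *candidate* if $u'\in\mathcal C$ is neither equal nor adjacent to $w(u)$. Select candidates with $\{u,u'\}\in\mathcal P$ one at a time. Each must avoid the set $F$ of positions equal or adjacent to the positions $u,u'$ of earlier selections. Stop when $|F|>\eta n$, where $\eta=L^{-C_1}$ and $C_1$ is large.

Consider a fixed set $F$ with $|F|\le\eta n$. It excludes at most $(L+1)\eta n\le\epsilon n/(2L)$ choices of $u$, and each remaining $u$ has at least $|\mathcal C|/2$ choices of $u'$. Thus at least $\epsilon n|\mathcal C|/(8L)$ pairs give a candidate avoiding $F$. The probability that none is sampled is at most $e^{-\epsilon n/(8L)}$.

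There are at most $(e/\eta)^{\eta n}\le e^{\epsilon n/(16L)}$ such sets $F$. Hence, except with probability $e^{-\epsilon n/(16L)}$, we select at least $\eta n/(2L+2)$ candidates. Condition on such a sample.

*Step 2: revealing the labels.* Process the selected candidates in order. For $(u,u',w)$, first reveal the labels of all neighbours of $u$ and $u'$ other than $u,u',w$. Then reveal the labels $i,j,k$ at $u,u',w$. At most $2\eta n$ labels are ever revealed.

Any available triple $(i,j,k)$ can be mapped to any other by at most three transpositions of unrevealed labels within cells. By (F1), the conditional law of the triple is at least $L^{-6\bar\gamma}$ times the uniform law on available triples. Moreover,
$$
v^\top\Delta_{\{u,u'\}}=a\,v^\top(z_{ik}-z_{jk})+b(i,j),
$$
where $a\ge1$ is the weight of the edge $uw$, and $b(i,j)$ does not depend on $k$.

Compare two values $k,l$ and use $(s-t)^2\le2s^2+2t^2$. The uniform mean of $(v^\top\Delta_{\{u,u'\}})^2$ is at least a quarter of the mean of $(v^\top\tau_{ijkl})^2$ over available quadruples. A fraction at most $8\eta L$ of all quadruples is unavailable, so the latter mean is at least $\epsilon-8\eta L^3\ge\epsilon/2$.

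Each selected term $(v^\top\Delta_\alpha)^2$ thus lies in $[0,L^2]$ and has conditional mean at least $L^{-6\bar\gamma}\epsilon/8$. Azuma's inequality gives $\sum_\alpha(v^\top\Delta_\alpha)^2\ge nL^{-C}$, except with probability $2\exp(-nL^{-C})$.

Finally, $|\mathcal P|\le rn$ except with exponentially small probability, and then $\|\sum_\alpha\Delta_\alpha\Delta_\alpha^\top\|\le rL^2n$. A union bound over a net of at most $L^C$ unit vectors finishes the proof. ∎

### 7.3 Proof of Theorem 1

By (F2) and (F3), $\xi_\alpha$ and $\xi_{\alpha'}$ are uncorrelated unless $\alpha\sim\alpha'$. At most $2L+2$ positions are equal or adjacent to a given pair, and each lies on average in at most $r$ other sampled pairs. Hence
$$
\mathbb E\|U\|^2\le L^2\,\mathbb E\#\{(\alpha,\alpha'):\alpha\sim\alpha'\}\le L^Cn. \tag{7}
$$
Since $\Lambda'(x)\ge e^{-|x|}/4$, on the event of Lemma 1 we have $J(g)\succeq\lambda I_p$ for all $\|g-\gamma\|\le1$, where $\lambda=nL^{-C}$.

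On the sphere $\|g-\gamma\|=t$, the objective therefore exceeds its value at $\gamma$ by at most $t\|U\|-\lambda t^2/2$. If $\|U\|<\lambda t/2$, strict concavity gives a unique maximizer, and it lies inside the sphere. Chebyshev's inequality and (7) complete the proof. ∎

### 7.4 Proof of Lemma 2

In this section and the next, $B$ denotes a number of the form $(L\log n)^C$, which may change from line to line. We need an approximate Stein identity in which the direction may be random.

**Lemma 3.** *Form $U$ and $V$ from a fixed set of within-cell pairs, with each position in at most $C\log n$ of them. Let $y=y(\pi)\in\mathbb R^p$ satisfy $\|y\|\le B$, and $\|y(\pi^\alpha)-y(\pi)\|\le B/n$ for each of these pairs $\alpha$. Put $W=y^\top U/\sqrt n$. Then, for all $f\in\mathcal F$,*
$$
\big|\mathbb E\{Wf(W)-n^{-1}y^\top Vy\,f'(W)\}\big|\le Bn^{-1/2}.
$$

*Proof.* There are at most $Bn$ pairs, and each is related to at most $B$ others. As in (7), $\mathbb E\|U\|^2\le Bn$. Define
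$$
y_\alpha=\frac{y(\pi)+y(\pi^\alpha)}2,\qquad
U_\alpha=\sum_{\alpha'\sim\alpha}\xi_{\alpha'},\qquad
W_\alpha=\frac{y_\alpha^\top(U-U_\alpha)}{\sqrt n}.
$$
Both $y_\alpha$ and $W_\alpha$ are invariant under the exchange $\alpha$. So (F3) gives $\mathbb E\{y_\alpha^\top\xi_\alpha f(W_\alpha)\}=0$. Since $\|y-y_\alpha\|\le B/n$, it follows that
$$
\mathbb E\{Wf(W)\}=n^{-1/2}\sum_\alpha\mathbb E\big[y^\top\xi_\alpha\{f(W)-f(W_\alpha)\}\big]+O(Bn^{-1/2}).
$$
Next,
$$
W-W_\alpha=n^{-1/2}y^\top U_\alpha+n^{-1/2}(y-y_\alpha)^\top(U-U_\alpha).
$$
The first term is bounded by $Bn^{-1/2}$, and the second has $L^2$ norm at most $B/n$. By Taylor's formula, $f(W)-f(W_\alpha)$ differs from $n^{-1/2}f'(W)y^\top U_\alpha$ by at most $B/n$ in $L^1$. The lemma follows from $\sum_\alpha(y^\top\xi_\alpha)(y^\top U_\alpha)=y^\top Vy$. ∎

To prove Lemma 2, generate $\mathcal P$ in two stages. Draw a sample $\mathcal P^+$ with probabilities $2r/|\mathcal C|$, and keep each of its pairs with probability $1/2$. Except with probability $1/n$, each position lies in at most $C\log n$ pairs of $\mathcal P^+$. This event is independent of $\pi$, and we condition on it here and in Section 7.5.

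Let $V^+$ be the matrix $V$ formed from $\mathcal P^+$. Then $\|V^+\|\le Bn$, and by (F2) one exchange alters $V^+$ by at most $B$. We first show that $V^+$ is almost positive semidefinite.

Fix a unit vector $v$ and $\epsilon=L^{-C_2}$. Apply Lemma 3 with $f=\arctan$ and
$$
y=v\min\big\{1,\max\{0,-v^\top V^+v/(\epsilon n)\}\big\}.
$$
Both $Wf(W)$ and $-n^{-1}y^\top V^+y\,f'(W)$ are nonnegative. When $v^\top V^+v\le-\epsilon n$, their sum is at least $\epsilon/2$, as one sees by considering $|W|\le1$ and $|W|>1$ separately. This event therefore has probability at most $Bn^{-1/2}$. A net of at most $B$ unit vectors gives $V^+\succeq-2\epsilon nI_p$, except with probability $Bn^{-1/2}$.

Averaging over the second stage gives
$$
\mathbb E(V\mid\pi,\mathcal P^+)=\frac14V^++\frac14\sum_{\alpha\in\mathcal P^+}\xi_\alpha\xi_\alpha^\top .
$$
By Lemma 1 and (F1), the last sum is $\succeq nL^{-C}I_p$, with $C$ independent of $C_2$, except with probability $B/n$. Choose $C_2$ large enough that this term dominates $2\epsilon nI_p$.

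Each coin toss alters $V$ by at most $B$. By the Efron–Stein inequality, the entries of $V$ have conditional variance at most $Bn$. Chebyshev's inequality now proves Lemma 2. ∎

### 7.5 Proof of Theorem 2

Since $U(\widehat\gamma)=0$, we have $U=\widetilde J(\widehat\gamma-\gamma)$, where $\widetilde J$ is the average of $J(g)$ along the segment from $\gamma$ to $\widehat\gamma$. By (F1), $\|\widetilde J-J\|\le L^3|\mathcal P|\,\|\widehat\gamma-\gamma\|$. Together with $\|J^{-1}\|\le L^C/n$ and $|\mathcal P|\le rn$, this gives (4).

For (5), take $\|v\|=1$. We may assume that $n$ exceeds any fixed power of $L\log n$. Let $\mathcal K$ be the convex set of pairs of symmetric matrices with all eigenvalues in $[1/B,B]$. By Lemmas 1 and 2, $(J/n,V/n)\in\mathcal K$ except with probability $Bn^{-1/2}$. On $\mathcal K$, the map
$$
(M_1,M_2)\longmapsto\frac{M_1^{-1}v}{(v^\top M_1^{-1}M_2M_1^{-1}v)^{1/2}}
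$$
is bounded and Lipschitz, with constants of the form $B$. Let $y$ be its value at the Euclidean projection of $(J/n,V/n)$ onto $\mathcal K$.

One exchange alters $(J/n,V/n)$ by at most $B/n$, so Lemma 3 applies for each sample. The quantity $y^\top Vy/n$ is always bounded by $B$, and it equals one when $(J/n,V/n)\in\mathcal K$. After averaging over the sample, Stein's bound gives
$$
\sup_x|\mathbb P_*(W\le x)-\Phi(x)|\le Bn^{-1/4}.
$$

When $(J/n,V/n)\in\mathcal K$, we have $W=v^\top J^{-1}U/(v^\top J^{-1}VJ^{-1}v)^{1/2}$. By (7) and Theorem 1, $\|U\|\le n^{5/8}$ and $\|\widehat\gamma-\gamma\|\le n^{-3/8}$, except with probability $Bn^{-1/4}$. The maps $J(g)/n$ and $V(g)/n$ are $B$-Lipschitz in $g$. On these events,
$$
|T_v-W|\le Bn^{-3/8}\,\|U\|/\sqrt n\le Bn^{-1/4},
$$
which proves (5). ∎

### 7.6 Proof of Proposition 1

Let $m(\gamma)=\mathbb E_\gamma S$ under (3). The symmetrized Kullback–Leibler divergence between $\gamma$ and $\gamma'$ equals $(\gamma'-\gamma)\{m(\gamma')-m(\gamma)\}$.

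Suppose that $m$ increases by at most $M$ on an interval of length $\ell$. Divide the interval into $k=1+\lfloor\sqrt{2M\ell}\rfloor$ equal parts. The endpoints of some part have divergence at most $M\ell/k^2\le1/2$, and hence total variation distance at most $1/2$. The two-point bound gives
$$
\sup_\gamma\mathbb E_\gamma|\widetilde\gamma-\gamma|\ge\frac{\ell}{4(1+\sqrt{2M\ell})}. \tag{8}
$$

The entropy of (3) at $\gamma_0$ is at most $\log n!$ and at least $\gamma_0\{\max S-m(\gamma_0)\}$. On $[\gamma_0,\gamma_1]$ we may thus take $M=\gamma_0^{-1}\log n!$. If $|S|\le Kn$, we may take $M=2Kn$. ∎

### 7.7 Proof of Theorem 3

Given the isomorphism class of a regular graph $G$, the attributes $(x_u)$ at its positions have probability proportional to $e^{\gamma S}$ on balanced vectors. Write $a\gtrsim b$, or $b\lesssim a$, for $a\ge bn^{-o(1)}$, uniformly in $G$ and $\gamma\in[\gamma_0,\gamma_1]$.

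#### The upper bound

Put $\nu=ne^{-4\gamma D/3}$. In case (a), $\nu$ exceeds a fixed positive power of $n$.

*The estimator.* Mark each node independently with probability $D^{-2}$. Let $\mathcal J$ consist of the marked nodes with no other marked node within distance two. Let $k_u$ be the number of neighbours of $u$ with attribute one. Let $N_k^a$ count the nodes with $x_u=a$ and $k_u=k$, and let $M_k^a$ count those in $\mathcal J$. Choose the two values $k\ne k'$ with the largest $m_k=\min(M_k^0,M_k^1)$, and set
$$
\widetilde\gamma=\frac1{2(k-k')}\log\frac{M_k^1M_{k'}^0}{M_k^0M_{k'}^1}.
$$
Truncate this to $[\gamma_0,\gamma_1]$, and use $\gamma_0$ if it is undefined.

*Step 1: $\mathcal J$ is representative.* Each node belongs to $\mathcal J$ with probability at least $1/(4D^2)$. Memberships at distance greater than four are independent, and $\mathcal J$ is independent of $x$. By Chebyshev's inequality, except with probability $\lesssim1/\nu$,
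$$
M_k^a\gtrsim N_k^a\quad\text{whenever }N_k^a\ge\nu. \tag{9}
$$
In particular, there are $k_0$ and $k_1$ with $M_{k_0}^0\gtrsim n$ and $M_{k_1}^1\gtrsim n$.

*Step 2: the law on $\mathcal J$.* Condition on $\mathcal J$ and on the attributes outside it. This fixes $k_u$ for $u\in\mathcal J$, as well as $\sum_{u\in\mathcal J}x_u$. By Step 1 we may assume that this sum is neither $0$ nor $|\mathcal J|$.

For any real $k_*$, the attributes in $\mathcal J$ have the law of independent Bernoulli variables with log-odds
$$
\theta_{k_u}=2\gamma(k_u-k_*),
$$
conditioned on their sum. A sum of independent Bernoulli variables has a log-concave law. We can therefore choose $k_*$ so that the given sum is a mode, and then it has probability at least $1/(n+1)$.

For $u\in\mathcal J$, let $w_a(u)$ be its first neighbour with attribute $a$, if there is one. Let $\mathcal T_{k,l}^a$ consist of those $u\in\mathcal J$ with $k_u=k$ for which $w_a(u)$ has exactly $l$ neighbours with attribute one, not counting $u$. These sets are fixed by the conditioning, because nodes of $\mathcal J$ are at distance at least three.

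Let $\mathcal T$ be any set $\mathcal T_{k,l}^a$ or $\{u\in\mathcal J:k_u=k\}$. By Bernstein's inequality and the bound $1/(n+1)$, the following holds for all of these sets, except with probability $1/n$. The numbers of ones and of zeros in $\mathcal T$ are
$$
\mu+O\big(\sqrt{\mu\log n}+\log n\big),\qquad\text{with }\mu=|\mathcal T|\Lambda(\theta_k)\text{ and }\mu=|\mathcal T|\Lambda(-\theta_k),\text{ respectively}. \tag{10}
$$
It follows that $\Lambda(-\theta_{k_0})\gtrsim1$ and $\Lambda(\theta_{k_1})\gtrsim1$. It also follows that
$$
m_k\gtrsim M_k^0\min(1,e^{\theta_k}),\qquad m_k\gtrsim M_k^1\min(1,e^{-\theta_k}), \tag{11}
$$
each whenever its right side exceeds a fixed positive power of $n$.

*Step 3: two values of $k$ have $m_k\gtrsim\nu$.* Exchanging the two attribute values if necessary, assume $k_*\le D/2$.

Suppose first that $k_*\ge D/3$ and $k_0\ne k_1$. Then $\theta_{k_0}\ge-\gamma D$ and $\theta_{k_1}\le4\gamma D/3$. So (11) gives $m_{k_0},m_{k_1}\gtrsim\nu$.

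Suppose instead that $k_*<D/3$ or $k_0=k_1$. Put $\phi=\min(1,e^{\theta_{k_0}})$ and $\psi=\min(1,e^{-2\gamma k_*})$, so that $\phi\ge\psi\ge e^{-\gamma D}$. Since $\Lambda(-\theta_{k_0})\gtrsim1$, we have $k_0<D$. Every $u$ with $k_u=k_0$ thus has a neighbour with attribute zero, and some set $\mathcal T^0_{k_0,l}$ has size $\gtrsim n$. By (10), it contains $\gtrsim n\phi$ nodes of each attribute.

As $u$ ranges over this set, the nodes $w_0(u)$ are distinct and satisfy $k_{w_0(u)}=l+x_u$. Hence $N_l^0,N_{l+1}^0\gtrsim n\phi$, and both exceed $\nu$ for large $n$. By (9) and (11),
$$
m_l,\ m_{l+1}\gtrsim n\phi\psi .
$$
If $k_*<D/3$, then $\phi\psi\ge\psi^2\ge e^{-4\gamma D/3}$. If $k_0=k_1$, then $\phi\gtrsim1$, so $\phi\psi\gtrsim e^{-\gamma D}$. This proves the claim.

For the two values used by the estimator, (10) now gives $|\log(M_k^1/M_k^0)-\theta_k|\lesssim\nu^{-1/2}$. The exceptional events have total probability $\lesssim1/\nu$. Hence $\mathbb E|\widetilde\gamma-\gamma|\lesssim\nu^{-1/2}$, which is largest at $\gamma=\gamma_1$. This is the upper bound in (a).

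#### The lower bounds

Let $s\ge2$ be even, with $s\le n^{1-c}$ for a fixed $c>0$. Let $G$ be the disjoint union of $D$-regular expanders $G_0$ and $G_1$, with $n/2+s$ and $n/2-s$ vertices. Take $h$ constant on the isomorphism class of $G$ and zero elsewhere. With $S_0=Dn/2-Ds$, we claim that
$$
\mathbb E_\gamma|S-S_0|\lesssim\frac{s^2}n+\frac{n^2e^{-2\gamma D}}s. \tag{12}
$$

Let $X$ be the set of ones in $G_0$, let $Y$ be the set of zeros in $G_1$, and put $y=|Y|$. Then $|X|=s+y$ and
$$
S-S_0=-2Dy+2e(X)+2e(Y).
$$
Give each configuration weight $e^{\gamma(S-S_0)}$. Those with $y=0$ have total weight at least $Z_0=\binom{|G_0|}{s}$. Flipping all attributes preserves $S$ and replaces $y$ by $|G_1|-y$. So it suffices to bound the contribution of $y\le|G_1|/2$.

If $n/\sqrt D<y\le|G_1|/2$, then by (6) at least $n\sqrt D/3$ edges join different attributes. Thus $S-S_0\le-n\sqrt D/4$. There are at most $2^n$ configurations, so this range contributes at most $e^{-n}$ to (12) for large $n$.

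Now let $y\le n/\sqrt D$. By (6), there is $K_n=e^{C\sqrt D}=n^{o(1)}$ such that
$$
e^{(2\gamma+1)e(X')}\le K_n^{|X'|} \tag{13}
$$
for every subset $X'$ of either component with $|X'|\le2n/\sqrt D$. Let $F(j)$ be the mean of $e^{(2\gamma+1)e(X)}$ over $j$-subsets $X$ of $G_0$. For $j\le2n/\sqrt D$ we have
$$
F(j)\le K_n^j,\qquad F(j)\le\exp(4K_n^2Dj^2/n). \tag{14}
$$

The first bound is immediate from (13). For the second, draw the elements of $X$ in random order, and let $\zeta$ count those adjacent to an earlier one. Let $X'$ be the set of vertices that are not isolated within $X$. Each has an earlier neighbour with probability at least $1/2$, so $\mathbb E(\zeta\mid X)\ge|X'|/2$. Since $e(X)=e(X')$, (13) and Jensen's inequality give $F(j)\le\mathbb EK_n^{2\zeta}$. Each draw increases $\zeta$ with conditional probability at most $4Dj/n$, and (14) follows.

Put $\Xi=y+e(X)+e(Y)$. Using $\binom{|G_0|}{s+y}\le Z_0(n/s)^y$, we obtain
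$$
\mathbb E\big(e^{\Xi}\,\big|\,y\le n/\sqrt D\big)
\le\sum_{y\le n/\sqrt D}\frac1{y!}\Big(\frac{K_nn^2e^{1-2\gamma D}}{s}\Big)^yF(s+y).
$$
Apply the second bound of (14) for $y\le s$. For $y>s$, use $F(s+y)\le K_n^{2y}$. The sum is then at most
$$
\exp\Big(\frac{16K_n^2Ds^2}{n}+\frac{K_n^3n^2e^{1-2\gamma D}}{s}\Big).
$$
Jensen's inequality and $|S-S_0|\le2D\,\Xi$ prove (12).

In case (a), take $s\sim ne^{-2\gamma_1D/3}$. By (12), $m(\gamma)$ increases by $\lesssim ne^{-4\gamma_1D/3}$ on $[\gamma_1-1/\log n,\gamma_1]$. Then (8) gives the matching lower bound.

In case (b), choose $\gamma_2\in[\gamma_0,\gamma_1)$ and $\epsilon\in(0,1/4)$ with $2\gamma_2\delta>3/2+2\epsilon$. Take $s\sim n^{1/2-\epsilon}$. By (12), the increase of $m(\gamma)$ on $[\gamma_2,\gamma_1]$ tends to zero. So (8) gives $\liminf\mathcal R_n(D)\ge(\gamma_1-\gamma_2)/4$. ∎

### 7.8 Proofs of Corollaries 1 and 2

By Theorems 1 and 2, it suffices to verify Conditions 1 and 2 with probability tending to one, for constant $L$ and for $L=D^C$ respectively.

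*Corollary 1.* Condition 1 holds for a large constant $L$. Condition on an isomorphism class satisfying assumption 3, and on the labels at all positions of degree greater than $D$. These positions have total degree at most $KD^{-1/K}n$, which also bounds their number. The discarded small degree classes have total degree at most $n/D$. For large $D$, some two cells therefore have $e(\mathcal C,\mathcal C')\ge n/(2KD^2)$.

By (2) and assumption 1, exchanging the labels at any two positions of degree at most $D$ changes the probability of a labelling by a bounded factor. This holds even when the two degrees differ.

Draw $\lfloor n^{1/3}\rfloor$ independent uniform quadruples of distinct positions from $\mathcal C^2\times\mathcal C'^2$. They are disjoint with probability tending to one. Reveal their labels in turn. As in Section 7.2, each quadruple of labels has conditional law at least a constant times the uniform law on all available quadruples. For large $D$, all but a small fraction of the $n$ labels are available. By assumption 2, each conditional mean of $\tau\tau^\top$ is then $\succeq cI_p$.

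The terms are bounded, so by Azuma's inequality their sample mean is $\succeq cI_p/2$ with probability tending to one. Given the labelling, the same sample mean equals $\Omega(\mathcal C,\mathcal C')+o_p(1)$. Condition 2 follows.

*Corollary 2.* Put $\rho=1/(2D^{q+3})$. Within a cell, $|z_{ik}-z_{jk}|\le2q/D$, so Condition 1 holds with $L=D^C$. The discarded groups have total degree at most $D^{q+2}\rho n=n/(2D)$. At least $n/(2D)$ adjacent pairs therefore have both nodes in cells.

By the Vapnik–Chervonenkis inequality, with probability tending to one, every slab of every width $w$ contains at most $n(Cw+n^{-1/3})$ attribute vectors. Take $w$ to be a small multiple of $\rho$. When $D$ is a small power of $n$, every set of at least $\rho n$ nodes then has attribute covariance matrix $\succeq c\rho^2I_q$.

Here $\tau_{ijkl}=2(x_i-x_j)^\top(x_k-x_l)$. For any two cells,
$$
\Omega(\mathcal C,\mathcal C')=16\operatorname{tr}\{\operatorname{Cov}_{\mathcal C}(x)\operatorname{Cov}_{\mathcal C'}(x)\}+O\Big(\frac1{\rho n}\Big)\ge c\rho^4 .
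$$
This gives Condition 2 with $L=D^C$. ∎
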